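\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{mainlemma}{Main Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cov}{cov}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\afrak}{\mathfrak{a}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\dfrak}{\mathfrak{d}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\sfrak}{\mathfrak{s}}
\newcommand{\Awf}{\mathcal{A}}
\newcommand{\Bwf}{\mathcal{B}}
\newcommand{\Cwf}{\mathcal{C}}
\newcommand{\Mwf}{\mathcal{M}}
\newcommand{\Zwf}{\mathcal{Z}}
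\newcommand{\Por}{\mathbb{P}}
\newcommand{\Qor}{\mathbb{Q}}
\newcommand{\Jor}{\mathbb{J}}

\begin{document}

\title[Bounding and Almost Disjointness above the Continuum]{Bounding and Almost Disjointness can be Different above the Continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\bfrak_\kappa=\kappa^{++}<\afrak_\kappa$ is consistent for a supercompact cardinal $\kappa$, with $\afrak_\kappa$ taking any larger regular value. This answers a question of Raghavan and Shelah, who showed that $\bfrak_\kappa=\kappa^+$ implies $\afrak_\kappa=\kappa^+$.
\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

The inequality $\bfrak\leq\afrak$ between the bounding number and the almost disjointness number is easy to prove and hard to make strict. S. Shelah \cite{Sh84} forced $\bfrak=\aleph_1<\afrak=\aleph_2$, and J. Brendle \cite{Br98} forced $\bfrak=\mu<\afrak=\mu^+$ for any regular uncountable $\mu$. Shelah's iterations along templates \cite{Sh04} (see also \cite{Br02}) give $\aleph_1<\bfrak=\dfrak<\afrak$ with an arbitrary gap. D. Mej\'ia \cite{Me} admitted non-definable iterands into such iterations. V. Fischer and Mej\'ia \cite{FM} then found a way to eliminate small mad families in the presence of these iterands, and obtained $\aleph_1<\sfrak<\bfrak<\afrak$ without large cardinals.

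Much less is known about the analogous cardinals $\bfrak_\kappa\leq\afrak_\kappa$ at a regular uncountable $\kappa$ (see \cite{Br13} for a survey of problems). J. Cummings and Shelah \cite{CS} determined the possible values of $\bfrak_\kappa$ and $\dfrak_\kappa$. A. Blass, T. Hyttinen and Y. Zhang \cite{BHZ} proved that $\dfrak_\kappa=\kappa^+$ implies $\afrak_\kappa=\kappa^+$; for the case $\kappa=\omega$ see the recent preprint \cite{PG}. D. Raghavan and Shelah \cite{RS} showed that already
\[\bfrak_\kappa=\kappa^+\quad\text{implies}\quad\afrak_\kappa=\kappa^+,\]
so the model of \cite{Sh84} has no counterpart above $\omega$. In the same paper they announce models of $\bfrak_\kappa\leq\dfrak_\kappa<\afrak_\kappa$, obtained by Boolean ultrapowers, in which $\bfrak_\kappa$ lies above a cardinal $\theta>\kappa$ that is supercompact in the ground model. We know of no published proof of this. They ask whether their theorem continues at the next cardinal: \emph{does $\bfrak_\kappa=\kappa^{++}$ imply $\afrak_\kappa=\kappa^{++}$ for every regular uncountable $\kappa$?} We show that it does not.

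Our starting point is the construction in \cite{FM}, from which we take two ideas. The first is to let the non-definable part of each iterand depend on few coordinates, while the definable part is recomputed in every intermediate extension. Restrictions that are closed in support are then small complete suborders, and this keeps cardinal invariants small. The second is to destroy almost disjoint families one at a time, by book-keeping. Given a large family, one selects a small subfamily and adds a new set which behaves, towards each member of the large family, like most members of the subfamily. In \cite{FM} the new set is given by an isomorphic copy of a name, inserted into the template.

This copying cannot be transferred to an uncountable $\kappa$. The dominating functions added along Shelah's template contain infinite descending sequences, whereas eventual domination on $\kappa^\kappa$ is well-founded. We therefore imitate the subfamily only point by point. Given a sequence $\la b_\gamma:\gamma<\kappa^+\ra$ of sets, we add a set that is almost contained in every $Z\subseteq\kappa$ which contains $\kappa^+$ many of the $b_\gamma$. This is Mathias--Prikry forcing with a filter that is recomputed in each extension from a parameter of size $\kappa^+$. The new set is unbounded when the sequence has a Luzin-type property (Definition \ref{DefLuzin}).

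The main technical result, Theorem \ref{ThmFreeze}, concerns a small closed restriction of such an iteration. It says that any generic filter on a suitable part of the restriction can be followed while the stems at all other coordinates stay fixed. This has two consequences. Cohen subsets of $\kappa$ added outside the restriction are generic over it, which keeps $\bfrak_\kappa$ small. Also, a sequence that is Luzin in the small extension is Luzin in the full one, which lets us find a Luzin sequence inside every mad family. We obtain:

\begin{mainthm}
Assume $\mathrm{GCH}$ and let $\kappa$ be supercompact. Let $\kappa^+<\mu<\lambda$ be regular cardinals, where $\mu$ is not the successor of a singular cardinal of cofinality $\leq\kappa$. Then there is a forcing extension, with the same cardinals $\geq\kappa$, in which $\kappa$ is supercompact and
\[\pfrak_\kappa=\sfrak_\kappa=\bfrak_\kappa=\non(\Mwf_\kappa)=\mu<\afrak_\kappa=\cov(\Mwf_\kappa)=\dfrak_\kappa=2^\kappa=\lambda.\]
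\end{mainthm}

The case $\mu=\kappa^{++}$ answers the question above, and by the theorem of Raghavan and Shelah no smaller value of $\mu$ is possible. The proof uses that $\kappa$ is measurable in the final model, so it leaves small cardinals such as $\omega_1$ open.

Section \ref{SecPre} fixes notation and introduces Luzin sequences. The iterations are defined in Section \ref{SecIt}, and their preservation theory is developed in Section \ref{SecPres}. We prove the Main Theorem in Section \ref{SecMain} and list some problems in Section \ref{SecQ}.

\section{Preliminaries}\label{SecPre}

Throughout, $\kappa$ is an uncountable cardinal with $\kappa^{<\kappa}=\kappa$. We identify subsets of $\kappa$ with their characteristic functions. For $s\in2^{<\kappa}$, $\lh(s)$ is the length of $s$, and $s\lhd X$ means that $s$ is an initial segment of $X\subseteq\kappa$.

\subsection{Cardinal invariants}
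For $f,g\in\kappa^\kappa$, write $f<^*g$ if $f(\zeta)<g(\zeta)$ for all sufficiently large $\zeta$. The least sizes of an unbounded and of a dominating family in this order are $\bfrak_\kappa$ and $\dfrak_\kappa$. Write $a\subseteq^*b$ if $|a\smallsetminus b|<\kappa$.

A family $\Awf\subseteq[\kappa]^\kappa$ is \emph{a.d.} if any two of its members have intersection of size $<\kappa$. It is \emph{mad} if it is a maximal a.d.\ family and $|\Awf|\geq\kappa$. The least size of a mad family is $\afrak_\kappa$. A set $X$ \emph{splits} $Y$ if $|Y\cap X|=|Y\smallsetminus X|=\kappa$, and $\sfrak_\kappa$ is the least size of a family that contains a set splitting each $Y\in[\kappa]^\kappa$.

A \emph{filter base} is a nonempty $F\subseteq[\kappa]^\kappa$ in which any fewer than $\kappa$ members have intersection of size $\kappa$. A \emph{pseudo-intersection} of $F$ is an $X\in[\kappa]^\kappa$ with $X\subseteq^*Y$ for all $Y\in F$. The least size of a filter base without one is $\pfrak_\kappa$.

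The ideal $\Mwf_\kappa$ of \emph{meager} sets consists of the unions of $\kappa$ many nowhere dense subsets of $2^\kappa$, in the topology given by $2^{<\kappa}$. The least size of a non-meager set is $\non(\Mwf_\kappa)$, and the least number of meager sets covering $2^\kappa$ is $\cov(\Mwf_\kappa)$. A set $X$ is \emph{Cohen} over a model if each dense open subset of $2^{<\kappa}$ in the model contains some $s\lhd X$. The following facts are standard.

\begin{lemma}\label{LemBasic}\
\begin{enumerate}[(a)]
\item $\pfrak_\kappa\leq\bfrak_\kappa\leq\non(\Mwf_\kappa)$, $\sfrak_\kappa\leq\non(\Mwf_\kappa)$ and $\cov(\Mwf_\kappa)\leq\dfrak_\kappa$.
\item If $\kappa$ is measurable, then $\pfrak_\kappa\leq\sfrak_\kappa$.
\item If $\kappa$ is measurable and $\Awf$ is mad, then there is a nonprincipal $\kappa$-complete ultrafilter $U$ on $\kappa$ with $U\cap\Awf=\emptyset$.
\end{enumerate}
\end{lemma}
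\begin{proof}
(a) For unbounded $X$ put $n_X(\zeta)=\min(X\smallsetminus(\zeta+1))$. If $X$ is almost contained in the club of closure points of $f$, then $f<^*n_X$. Hence $\pfrak_\kappa\leq\bfrak_\kappa$. For fixed $f$, the sets $X$ that are bounded or satisfy $n_X<^*f$ form a meager set. So do the sets that fail to split a fixed $Y\in[\kappa]^\kappa$. This gives the other inequalities.

(b) Let $D$ be a nonprincipal $\kappa$-complete ultrafilter on $\kappa$. Given fewer than $\pfrak_\kappa$ sets, take from each the set or its complement, whichever lies in $D$. None of the given sets splits a pseudo-intersection of these.

(c) Take distinct $a_i\in\Awf$ and nonprincipal $\kappa$-complete ultrafilters $U_i\ni a_i$ for $i<\kappa$. Let $U=\{Y:\{i:Y\in U_i\}\in D\}$. A member of $\Awf$ belongs to at most one $U_i$, so it is not in $U$.
\end{proof}

\subsection{Forcing theory}
We write $q\leq p$ when $q$ is stronger than $p$, and $\Qor\lessdot\Qor'$ when $\Qor$ is a complete suborder of $\Qor'$. A \emph{nice name} is always a name for a subset of $\kappa$ of the form $\bigcup_{\zeta<\kappa}\{\check\zeta\}\times A_\zeta$, where the $A_\zeta$ are antichains. If $\Qor\lessdot\Qor'$, nice $\Qor$-names are nice $\Qor'$-names. For a $\kappa^+$-cc poset they have size at most $\kappa$.

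\begin{theorem}[Laver \cite{La}]\label{ThmLaver}
If $\kappa$ is supercompact, there is a $\kappa$-cc poset of size $\kappa$ forcing that $\kappa$ is supercompact and remains so in every further ${<}\kappa$-directed closed forcing extension.
\end{theorem}

\subsection{Luzin sequences}
By a \emph{$\kappa^+$-sequence} we mean a sequence $\bar b=\la b_\gamma:\gamma<\kappa^+\ra$ of subsets of $\kappa$.

\begin{definition}\label{DefLuzin}
A set $Z\subseteq\kappa$ \emph{covers} $\bar b$ if $b_\gamma\subseteq Z$ for unboundedly many $\gamma<\kappa^+$. A nonempty set $\Bwf$ of $\kappa^+$-sequences is \emph{Luzin} if $\bigcap_{l<\nu}Z_l$ is unbounded in $\kappa$ whenever $0<\nu<\kappa$ and each $Z_l$ covers some member of $\Bwf$. We call $\bar b$ Luzin if $\{\bar b\}$ is.
\end{definition}

This is a higher version of the near-Luzin property of Roitman and Soukup \cite{RoS}. Between models with the same $\kappa^+$, covering is absolute and being Luzin is downward absolute.

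\begin{example}\label{ExConst}
Let $F$ be a filter base, and let $\Bwf$ consist of the constant $\kappa^+$-sequences with value in $F$. A set covers a member of $\Bwf$ if and only if it contains a member of $F$. Thus $\Bwf$ is Luzin.
\end{example}

\begin{lemma}\label{LemCover}
If $|a\cap b_\gamma|<\kappa$ for unboundedly many $\gamma<\kappa^+$, then $m\cup(\kappa\smallsetminus a)$ covers $\bar b$ for some $m<\kappa$.
\end{lemma}
\begin{proof}
A single $m<\kappa$ bounds $a\cap b_\gamma$ for $\kappa^+$ many $\gamma$.
\end{proof}

\section{Iterations with small parameters}\label{SecIt}

From now on, fix regular cardinals $\kappa^+<\mu<\lambda$ such that
\begin{equation}\label{EqArith}
\nu^\kappa<\mu\ \text{ for all }\nu<\mu,\qquad\text{and}\qquad\lambda^{<\mu}=\lambda.
\end{equation}
No large cardinal is needed in this section or the next. A \emph{parameter} for a poset $\Qor$ is a nonempty set of fewer than $\mu$ sequences $\bar b=\la\dot b_\gamma:\gamma<\kappa^+\ra$ of nice $\Qor$-names.

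\begin{definition}\label{DefIt}
A \emph{covering iteration} consists of posets $\Por_\eta$ ($\eta\leq\lambda$) and parameters $\Bwf_\xi$ for $\Por_\xi$ ($\xi<\lambda$), related as follows.
\begin{enumerate}[(1)]
\item $\Cwf_\xi$ is the set of nice $\Por_\xi$-names $\dot Z$ such that, for some $\bar b\in\Bwf_\xi$, $\Por_\xi$ forces that $\dot Z$ covers $\bar b$.
\item The conditions of $\Por_\eta$ are the functions $p$ with $\dom p\in[\eta]^{<\kappa}$ and
\[p(\xi)=(s^p_\xi,\Zwf^p_\xi)\in2^{<\kappa}\times[\Cwf_\xi]^{<\kappa}.\]
We call $s^p_\xi$ the \emph{stem}, and the members of $\Zwf^p_\xi$ the \emph{promises}, of $p$ at $\xi$.
\item $q\leq p$ if $\dom q\supseteq\dom p$ and, for each $\xi\in\dom p$,
\begin{enumerate}[(i)]
\item $s^q_\xi\supseteq s^p_\xi$ and $\Zwf^q_\xi\supseteq\Zwf^p_\xi$, and
\item if $\dot Z\in\Zwf^p_\xi$, $\zeta\geq\lh(s^p_\xi)$ and $s^q_\xi(\zeta)=1$, then $q\rest\xi\Vdash_{\Por_\xi}\zeta\in\dot Z$.
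\end{enumerate}
\end{enumerate}
Put $\Por=\Por_\lambda$. We call $\xi$ a \emph{Cohen coordinate} if $\Bwf_\xi$ consists only of the constant sequence whose value is the canonical name for $\kappa$.
\end{definition}

At a Cohen coordinate every promise is forced to be $\kappa$, so the stem can be extended freely. The parameters are not required to be Luzin. Note also that only the parameter at $\xi$ is small: the promises range over the covers in the whole extension by $\Por_\xi$.

The order is transitive, since $q\leq p$ implies $q\rest\xi\leq p\rest\xi$. If $p\in\Por_\eta$, $\xi\leq\eta$ and $r\leq p\rest\xi$ in $\Por_\xi$, then $r\cup p\rest[\xi,\eta)\leq p$. Hence $\Por_\xi\lessdot\Por_\eta$, and $p\rest\xi$ is a reduction of $p$. Fix a covering iteration.

Suppose that $D\subseteq\Por_\eta$ has size $<\kappa$ and that, at each coordinate, the stems of its members are comparable. Then $\bigsqcup D\in\Por_\eta$ denotes the condition obtained by taking the union of the domains and, at each coordinate, of the stems and of the sets of promises.

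\begin{lemma}\label{LemUnion}
Let $D$ be as above. Assume that whenever $p,p'\in D$, $\xi\in\dom p\cap\dom p'$, $\dot Z\in\Zwf^p_\xi$, $\zeta\geq\lh(s^p_\xi)$ and $s^{p'}_\xi(\zeta)=1$, there is $r\in D$ with $r\rest\xi\Vdash\zeta\in\dot Z$. Then $\bigsqcup D$ is a lower bound of $D$.
\end{lemma}
\begin{proof}
Let $q=\bigsqcup D$. We show by induction on $\xi$ that $q\rest\xi\leq p\rest\xi$ for all $p\in D$. Only clause (3)(ii) at a successor step needs checking. If $\dot Z\in\Zwf^p_\xi$, $\zeta\geq\lh(s^p_\xi)$ and $s^q_\xi(\zeta)=1$, then $s^{p'}_\xi(\zeta)=1$ for some $p'\in D$. Take $r$ as in the assumption. By induction $q\rest\xi\leq r\rest\xi$, so $q\rest\xi\Vdash\zeta\in\dot Z$.
\end{proof}

\begin{lemma}\label{LemCC}
Each $\Por_\eta$ is ${<}\kappa$-directed closed, is $\kappa^+$-cc, and has size at most $\lambda$.
\end{lemma}
\begin{proof}
A directed set of size $<\kappa$ satisfies the assumption of Lemma \ref{LemUnion}: take $r\leq p,p'$. Among $\kappa^+$ many conditions, the $\Delta$-system lemma and $\kappa^{<\kappa}=\kappa$ give two that have equal stems at all common coordinates. They satisfy the assumption vacuously, so they are compatible. The bound on the size follows by induction from $\lambda^\kappa=\lambda$.
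\end{proof}

For a $\Por$-generic $G$ over $V$, put $G_\xi=G\cap\Por_\xi$ and
\[X_\xi=\{\zeta:s^p_\xi(\zeta)=1\text{ for some }p\in G\}.\]
By Definition \ref{DefIt}(3), for $p\in G$ and $\xi\in\dom p$,
\begin{equation}\label{EqGen}
s^p_\xi\lhd X_\xi\qquad\text{and}\qquad X_\xi\smallsetminus\lh(s^p_\xi)\subseteq\dot Z^G\ \text{ for all }\dot Z\in\Zwf^p_\xi.
\end{equation}
We write $\bar b^G$ and $\Bwf^G_\xi$ for the termwise evaluations.

\begin{lemma}\label{LemGen}\
\begin{enumerate}[(a)]
\item If $Z\in V[G_\xi]$ covers a member of $\Bwf^G_\xi$, then $X_\xi\subseteq^*Z$.
\item If $\Bwf^G_\xi$ is Luzin in $V[G_\xi]$, then $X_\xi$ is unbounded.
\item If $\xi$ is a Cohen coordinate, then $X_\xi$ is Cohen over $V[G_\xi]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Say $Z$ covers $\bar b^G$. Mixing a name for $Z$ with the name for $\kappa$, we get a name for $Z$ that is forced to cover $\bar b$, and hence one in $\Cwf_\xi$. Any condition can be strengthened by adding this promise. Now use \eqref{EqGen}.

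(b) Suppose that $p\rest\xi$ forces $\Bwf_\xi$ to be Luzin, $\xi\in\dom p$ and $m<\kappa$. There are $r\leq p\rest\xi$ and $\zeta\geq\max\{m,\lh(s^p_\xi)\}$ such that $r\Vdash\zeta\in\dot Z$ for all $\dot Z\in\Zwf^p_\xi$. Replace $p\rest\xi$ by $r$, and extend the stem at $\xi$ by zeros followed by a $1$ at $\zeta$. This gives an extension of $p$ forcing $\zeta\in X_\xi$.

(c) This holds because stems at $\xi$ can be extended freely.
\end{proof}

The closed-in-support restrictions of \cite{FM} will be given here by elementary submodels, as in \cite{GKMS}. Fix a sufficiently large regular $\chi$.

\begin{definition}
A model $N\prec H(\chi)$ is \emph{suitable} if $\kappa$, $\mu$, $\lambda$ and the iteration belong to $N$, $|N|<\mu$, $N\cap\mu\in\mu$ and ${}^\kappa N\subseteq N$. For $\xi\in N\cap(\lambda+1)$ put $\Por^N_\xi=\Por_\xi\cap N$, and put $\Por^N=\Por\cap N$.
\end{definition}

By \eqref{EqArith} and the regularity of $\mu>\kappa^+$, any subset of $H(\chi)$ of size $<\mu$ is contained in a suitable model: close off in $\kappa^+$ steps. The union of an increasing chain of suitable models of length $\kappa^+$ is suitable. If $N$ is suitable, every element of $N$ of size $<\mu$ is a subset of $N$.

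\begin{lemma}\label{LemRestr}
Let $N$ be suitable and $\xi\in N\cap(\lambda+1)$.
\begin{enumerate}[(a)]
\item $\Por^N_\xi$ is ${<}\kappa$-closed, $\Por^N_\xi\lessdot\Por_\xi$ and $\Por^N_\xi\lessdot\Por^N$.
\item The nice $\Por^N_\xi$-names are exactly the nice $\Por_\xi$-names in $N$.
\item If $\xi<\lambda$, all terms of the members of $\Bwf_\xi$ are nice $\Por^N_\xi$-names.
\end{enumerate}
\end{lemma}
\begin{proof}
By elementarity, an antichain of $\Por^N_\xi$ is an antichain of $\Por_\xi$. So it has size at most $\kappa$ and belongs to $N$. If it is maximal in $\Por^N_\xi$, then it is maximal in $\Por_\xi$, again by elementarity. The rest of (a) holds because $N$ is closed under $\bigsqcup$ and under restriction to $\xi$. Part (b) holds because nice names have size at most $\kappa$. For (c), note that $\Bwf_\xi\subseteq N$ and $\kappa^+\subseteq N$.
\end{proof}

\section{Preservation properties}\label{SecPres}

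Fix a covering iteration and a suitable $N$. Let $\Jor$ be the poset of partial functions from $\lambda\smallsetminus N$ to $2^{<\kappa}$ of size $<\kappa$, ordered by reverse inclusion. Thus $\Jor$ chooses one stem for each coordinate outside $N$, and never lengthens it. The product $\Por^N\times\Jor$ is ${<}\kappa$-closed. It is $\kappa^+$-cc by the argument of Lemma \ref{LemCC}.

In this section $H$ denotes a $\Por^N$-generic filter over $V$, and $j:\lambda\smallsetminus N\to2^{<\kappa}$ a $\Jor$-generic function over $V[H]$. For $\xi\in N\cap\lambda$ the set $X_\xi$ is defined from $H$ as before, and \eqref{EqGen} holds with $H$ in place of $G$. The order and the forcing relation of $\Por$ are always those computed in $V$.

\begin{definition}\label{DefS}
In $V[H][j]$, define $S_\eta\subseteq\Por_\eta$ by recursion on $\eta\leq\lambda$. Put $p\in S_\eta$ if and only if the following hold for each $\xi\in\dom p$.
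\begin{enumerate}[(S1)]
\item If $\xi\notin N$, then $s^p_\xi=j(\xi)$.
\item If $\xi\in N$, then $s^p_\xi\lhd X_\xi$, and for all $\dot Z\in\Zwf^p_\xi$ and $\zeta\in X_\xi\smallsetminus\lh(s^p_\xi)$ there is $r\in S_\xi$ with $r\Vdash\zeta\in\dot Z$.
\end{enumerate}
Put $S=S_\lambda$.
\end{definition}

Clearly $S_\eta=S\cap\Por_\eta$, and $p\in S$ implies $p\rest\eta\in S_\eta$. The set $S_\eta$ depends only on $H\cap\Por_\eta$ and $j$.

\begin{lemma}\label{LemDir}\
\begin{enumerate}[(a)]
\item $H\subseteq S$.
\item Any fewer than $\kappa$ members of $S$ have a common lower bound in $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We show $H\cap\Por_\eta\subseteq S_\eta$ by induction on $\eta$. Let $p\in H\cap\Por_\eta$. Then $\dom p\subseteq N$, and $s^p_\xi\lhd X_\xi$ for $\xi\in\dom p$. Given $\dot Z\in\Zwf^p_\xi$ and $\zeta\in X_\xi\smallsetminus\lh(s^p_\xi)$, take $q\leq p$ in $H$ with $s^q_\xi(\zeta)=1$. Then $q\rest\xi$ forces $\zeta\in\dot Z$, and it belongs to $H\cap\Por_\xi\subseteq S_\xi$.

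(b) Let $D_0\subseteq S$ have size $<\kappa$. Using (S2), choose sets $D_0\subseteq D_1\subseteq\cdots\subseteq S$ of size $<\kappa$ with the following property. If $p,p'\in D_n$, $\xi\in\dom p\cap\dom p'\cap N$, $\dot Z\in\Zwf^p_\xi$, $\zeta\geq\lh(s^p_\xi)$ and $s^{p'}_\xi(\zeta)=1$, then some $r\in D_{n+1}\cap S_\xi$ forces $\zeta\in\dot Z$.

The set $D=\bigcup_nD_n$ has size $<\kappa$, so it lies in $V$. The stems of its members are comparable at coordinates in $N$ and equal at the other coordinates. By Lemma \ref{LemUnion}, $q=\bigsqcup D$ is a lower bound of $D$. It satisfies (S1), and $s^q_\xi\lhd X_\xi$ for $\xi\in\dom q\cap N$. Each promise of $q$ at $\xi$ is a promise of some $p\in D$ with $s^p_\xi\subseteq s^q_\xi$, so (S2) holds as well.
\end{proof}

Although $S$ is far from generic for $\Por$, we can use it to evaluate names.

\begin{definition}
Let $\dot Z$ be a nice $\Por$-name, not necessarily in $N$. In $V[H][j]$ put
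\[\dot Z[S]=\{\zeta:r\Vdash\zeta\in\dot Z\text{ for some }r\in S\}.\]
In $V[H]$, for $\sigma\in\Jor$, put
\[\dot Z[\sigma]=\{\zeta:\sigma\Vdash_\Jor\zeta\in\dot Z[\dot S]\}.\]
\end{definition}

Suppose that $\xi\in N$ and that $\dot Z$ is a $\Por_\xi$-name. If $r\in S$ forces $\zeta\in\dot Z$, then so does $r\rest\xi\in S_\xi$. Hence $\dot Z[S]$ has a $(\Por^N_\xi\times\Jor)$-name $\tau$, and
\[\dot Z[\sigma]=\{\zeta:(h,\sigma)\Vdash\zeta\in\tau\text{ for some }h\in H\cap\Por_\xi\}.\]
In particular, \emph{$\dot Z[\sigma]$ has a $\Por^N_\xi$-name}.

The next lemma turns one sufficiently large index into $\kappa^+$ many.

\begin{lemma}\label{LemBound}
Let $\dot Z$ be a nice $\Por$-name and let $\bar b=\la\dot b_\gamma:\gamma<\kappa^+\ra$ be a sequence of nice $\Por^N$-names. There is an ordinal $\gamma^*(\dot Z,\bar b)<\kappa^+$, chosen in $V$, such that the following holds in every $V[H]$. If $\sigma\in\Jor$, $r\in\Por$, $\gamma\geq\gamma^*(\dot Z,\bar b)$,
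\[r\Vdash_\Por\dot b_\gamma\subseteq\dot Z\qquad\text{and}\qquad\sigma\Vdash_\Jor r\in\dot S,\]
then $\dot Z[\sigma]$ covers $\bar b^H$.
\end{lemma}
\begin{proof}
Work in $V[H]$, where $\Jor$ is $\kappa^+$-cc and $\kappa^{<\kappa}=\kappa$. The conditions in a nice $\Jor$-name for $\dot Z[\dot S]$ have their domains inside a set $E$ of size at most $\kappa$. Then $\dot Z[\sigma]=\dot Z[\sigma\rest E]$, so there are at most $\kappa$ different sets of the form $\dot Z[\sigma]$. Each of them that does not cover $\bar b^H$ contains $\dot b_\gamma^H$ for only boundedly many $\gamma$. Thus there is $\gamma^*<\kappa^+$ such that, for all $\sigma\in\Jor$ and $\gamma\geq\gamma^*$,
\[\dot b^H_\gamma\subseteq\dot Z[\sigma]\quad\text{implies that}\quad\dot Z[\sigma]\text{ covers }\bar b^H.\]
Since $\Por^N$ is $\kappa^+$-cc, one ordinal $\gamma^*(\dot Z,\bar b)$ is forced to have this property.

Now let $\sigma$, $r$ and $\gamma$ be as in the statement, and let $\zeta\in\dot b^H_\gamma$. Some $h\in H$ forces $\zeta\in\dot b_\gamma$. By Lemma \ref{LemDir}, $\sigma$ forces that $r$ and $h$ have a common lower bound in $\dot S$, and any such bound forces $\zeta\in\dot Z$. So $\dot b^H_\gamma\subseteq\dot Z[\sigma]$, as required.
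\end{proof}

\begin{theorem}\label{ThmFreeze}
For each $p\in\Por$ there are $q\leq p$ and $(h,\sigma)\in\Por^N\times\Jor$ such that $(h,\sigma)\Vdash q\in\dot S$.
\end{theorem}
\begin{proof}
For each $\xi\in N\cap\lambda$ and $\dot Z\in\Cwf_\xi$, fix $\bar b\in\Bwf_\xi$ that $\dot Z$ is forced to cover. By Lemma \ref{LemRestr}(c), $\gamma^*(\dot Z,\bar b)$ is defined. Say that $q$ \emph{settles} $(\xi,\dot Z)$ if
\[q\rest\xi\Vdash\dot b_\gamma\subseteq\dot Z\quad\text{for some }\gamma\geq\gamma^*(\dot Z,\bar b).\]
The conditions that settle a given pair form a dense open set. By ${<}\kappa$-closure, there are $p=q_0\geq q_1\geq\cdots$ such that $q_{n+1}$ settles every $(\xi,\dot Z)$ with $\xi\in\dom q_n\cap N$ and $\dot Z\in\Zwf^{q_n}_\xi$. Then $q=\bigsqcup\{q_n:n<\omega\}$ settles every $(\xi,\dot Z)$ with $\xi\in\dom q\cap N$ and $\dot Z\in\Zwf^q_\xi$.

Let $\sigma=\la s^q_\xi:\xi\in\dom q\smallsetminus N\ra\in\Jor$. For $\xi\in\dom q\cap N$ and $\dot Z\in\Zwf^q_\xi$, with $\bar b$ as fixed above, let $\dot Z^*$ be a nice $\Por^N_\xi$-name for the set that equals $\dot Z[\sigma]$ if this covers $\bar b^H$, and equals $\kappa$ otherwise. By Lemma \ref{LemRestr}(b), $\dot Z^*\in N$. It is forced to cover $\bar b$ by $\Por^N_\xi$, hence also by $\Por_\xi$. So $\dot Z^*\in\Cwf_\xi$. Define $h$ by $\dom h=\dom q\cap N$ and
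\[h(\xi)=\big(s^q_\xi,\{\dot Z^*:\dot Z\in\Zwf^q_\xi\}\big).\]
Then $h\in\Por$, and $h\in N$ because ${}^\kappa N\subseteq N$.

Let $H$ be generic with $h\in H$, and work in $V[H]$. We prove by induction on $\eta\leq\lambda$ that $\sigma\Vdash_\Jor q\rest\eta\in\dot S$. Membership in $S$ is checked one coordinate at a time, and (S1) holds by the choice of $\sigma$. So it suffices to verify (S2) at a coordinate $\xi\in\dom q\cap N$, assuming $\sigma\Vdash q\rest\xi\in\dot S$.

We have $s^q_\xi=s^h_\xi\lhd X_\xi$. Let $\dot Z\in\Zwf^q_\xi$. Since $q$ settles $(\xi,\dot Z)$, Lemma \ref{LemBound} with $r=q\rest\xi$ shows that $\dot Z[\sigma]$ covers $\bar b^H$. Therefore $(\dot Z^*)^H=\dot Z[\sigma]$, and \eqref{EqGen} applied to $h$ gives
\[X_\xi\smallsetminus\lh(s^q_\xi)\subseteq\dot Z[\sigma].\]
Thus, for each $\zeta$ in the set on the left, $\sigma$ forces that some $r\in\dot S$ forces $\zeta\in\dot Z$. As $\dot Z$ is a $\Por_\xi$-name, $r\rest\xi\in\dot S_\xi$ does so too. This is (S2).
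\end{proof}

We now draw the two consequences announced in the introduction.

\begin{theorem}\label{ThmCohen}
If $\xi\notin N$ is a Cohen coordinate, then $\Por$ forces that $X_\xi$ is Cohen over $V[\dot G\cap N]$.
\end{theorem}
\begin{proof}
Let $\dot D$ be a $\Por^N$-name for a dense open subset of $2^{<\kappa}$, and let $p\in\Por$ with $\xi\in\dom p$. By Theorem \ref{ThmFreeze}, there are $q\leq p$ and a generic extension $V[H][j]$ in which $q\in S$. Choose $t\supseteq j(\xi)$ and $h'\in H$ with $h'\Vdash t\in\dot D$. By Lemma \ref{LemDir}, some $r\in S$ lies below both $q$ and $h'$. The stem of $r$ at $\xi$ is $j(\xi)$. Replacing it by $t$ gives a condition $r'\leq r$, since $\xi$ is a Cohen coordinate. So $r'\in\Por$ extends $p$ and forces that $t\in\dot D$ and $t\lhd X_\xi$.
\end{proof}

\begin{theorem}\label{ThmLuzin}
Let $\bar b=\la\dot b_\gamma:\gamma<\kappa^+\ra$ be a sequence of nice $\Por^N$-names. If $\Por^N$ forces that $\bar b$ is Luzin, then so does $\Por$.
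\end{theorem}
\begin{proof}
Suppose not. Then there are $p\in\Por$, $0<\nu<\kappa$, $m<\kappa$ and nice $\Por$-names $\dot Z_l$ ($l<\nu$) such that $p$ forces that each $\dot Z_l$ covers $\bar b$ and that $\bigcap_{l<\nu}\dot Z_l\subseteq m$. By ${<}\kappa$-closure we may assume that, for each $l$, there is $\gamma_l\geq\gamma^*(\dot Z_l,\bar b)$ with $p\Vdash\dot b_{\gamma_l}\subseteq\dot Z_l$.

Take $q\leq p$ and $(h,\sigma)$ from Theorem \ref{ThmFreeze}, and let $H$ be generic with $h\in H$. By Lemma \ref{LemBound} with $r=q$, each $\dot Z_l[\sigma]$ covers $\bar b^H$. The sequence of these sets lies in $V[H]$, where $\bar b^H$ is Luzin. So some $\zeta\geq m$ belongs to all of them.

Now take a generic $j\supseteq\sigma$. In $V[H][j]$ we have $q\in S$, and for each $l<\nu$ some $r_l\in S$ forces $\zeta\in\dot Z_l$. By Lemma \ref{LemDir}(b), $q$ and all the $r_l$ have a common lower bound in $\Por$. It extends $p$ and forces $\zeta\in\bigcap_{l<\nu}\dot Z_l$, a contradiction.
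\end{proof}

\section{Proof of the Main Theorem}\label{SecMain}

We continue to assume \eqref{EqArith}.

\begin{definition}
A covering iteration is \emph{rich} if every parameter for $\Por$ is equal to $\Bwf_\xi$ for cofinally many $\xi<\lambda$.
\end{definition}

Rich iterations exist. Indeed, by Lemma \ref{LemCC} there are at most $\lambda^{<\mu}=\lambda$ parameters for each $\Por_\xi$. A parameter for $\Por=\bigcup_{\xi<\lambda}\Por_\xi$ mentions fewer than $\mu$ conditions, so it is a parameter for $\Por_\xi$ for all sufficiently large $\xi<\lambda$. The usual book-keeping now applies. In a rich iteration there are cofinally many Cohen coordinates.

\begin{lemma}\label{LemValues}
A rich iteration forces
\[\pfrak_\kappa=\bfrak_\kappa=\non(\Mwf_\kappa)=\mu\qquad\text{and}\qquad\cov(\Mwf_\kappa)=\dfrak_\kappa=2^\kappa=\lambda.\]
\end{lemma}
\begin{proof}
Let $G$ be generic. By Lemma \ref{LemCC}, cofinalities are preserved and $2^\kappa\leq\lambda$ in $V[G]$. Any fewer than $\lambda$ subsets of $\kappa$ lie in a single $V[G_\xi]$. So Lemma \ref{LemGen}(c) gives $\cov(\Mwf_\kappa)\geq\lambda$.

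Let $F\in V[G]$ be a filter base of size $\nu<\mu$. Choose in $V$ a sequence $\la\dot Y_i:i<\nu\ra$ of nice names whose evaluations enumerate $F$. The constant sequences with these values form a parameter, which is $\Bwf_\xi$ for some $\xi$. By Example \ref{ExConst} and Lemma \ref{LemGen}, $X_\xi$ is a pseudo-intersection of $F$. Thus $\pfrak_\kappa\geq\mu$.

Fix in $V$ a set $C$ of $\mu$ many Cohen coordinates. Any meager set in $V[G]$ is contained in one coded by a subset of $\kappa$, and a nice name for this code lies in some suitable $N$. Pick $\xi\in C\smallsetminus N$. By Theorem \ref{ThmCohen}, $X_\xi$ avoids the meager set. Hence $\{X_\xi:\xi\in C\}$ is not meager, and $\non(\Mwf_\kappa)\leq\mu$. The remaining equalities follow from Lemma \ref{LemBasic}(a).
\end{proof}

It remains to find Luzin sequences inside mad families. We first build one in a small submodel and then lift it by Theorem \ref{ThmLuzin}. A related use of reflection, under PFA, is Dow's proof \cite{Do} that every mad family on $\omega$ has a Luzin subfamily.

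\begin{mainlemma}
Assume that the iteration is rich and that $\Por$ forces $\kappa$ to be measurable. Let $\dot\Awf$ be a $\Por$-name for a mad family. Then there is a sequence $\bar b=\la\dot b_\gamma:\gamma<\kappa^+\ra$ of nice $\Por$-names such that $\Por$ forces:
\begin{enumerate}[(a)]
\item the sets $\dot b_\gamma$ are contained in pairwise distinct members of $\dot\Awf$, and
\item $\bar b$ is Luzin.
\end{enumerate}
\end{mainlemma}
\begin{proof}
By Lemma \ref{LemBasic}(c), let $\dot U$ name a nonprincipal $\kappa$-complete ultrafilter disjoint from $\dot\Awf$. By recursion on $\gamma<\kappa^+$ we choose, in $V$, suitable models $N_\gamma$ and nice $\Por$-names $\dot a_\gamma$, $\dot b_\gamma$ such that
\begin{enumerate}[(i)]
\item $N_\delta\cup\{\dot a_\delta,\dot b_\delta\}\subseteq N_\gamma$ for all $\delta<\gamma$,
\item $\Por$ forces $\dot b_\gamma\subseteq\dot a_\gamma\in\dot\Awf$, and
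\item $\Por$ forces that $\dot b_\gamma$ is a pseudo-intersection of $\dot U\cap V[\dot G\cap N_\gamma]$.
\end{enumerate}
At step $\gamma$, first choose $N_\gamma$ satisfying (i). In any extension $V[G]$, the family $U\cap V[G\cap N_\gamma]$ is a filter base. It has size $<\mu$, because each of its members has a nice name in $N_\gamma$. By Lemma \ref{LemValues} it has a pseudo-intersection $y$. By maximality, some $a\in\Awf$ satisfies $|a\cap y|=\kappa$. Let $\dot a_\gamma$ and $\dot b_\gamma$ be nice names for such an $a$ and for $a\cap y$.

The model $N=\bigcup_{\gamma<\kappa^+}N_\gamma$ is suitable, and every $\dot b_\gamma$ is a nice $\Por^N$-name. Let $G$ be $\Por$-generic, and omit the dots for evaluations.

If $\delta<\gamma$, then $\kappa\smallsetminus a_\delta\in U\cap V[G\cap N_\gamma]$. So $|b_\gamma\cap a_\delta|<\kappa$ by (iii), and therefore $a_\gamma\neq a_\delta$. This proves (a).

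Let $Z\in V[G\cap N]$ cover $\bar b^G$. It has a nice name in some $N_\delta$. If $\kappa\smallsetminus Z\in U$, then (iii) gives $b_\gamma\not\subseteq Z$ for all $\gamma\geq\delta$, which is impossible. So every cover of $\bar b^G$ in $V[G\cap N]$ belongs to $U$. Since $U$ is $\kappa$-complete and nonprincipal, $\bar b^G$ is Luzin in $V[G\cap N]$. As $G$ was arbitrary and $\Por^N\lessdot\Por$, the poset $\Por^N$ forces that $\bar b$ is Luzin. Now (b) follows from Theorem \ref{ThmLuzin}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By GCH and the assumption on $\mu$, \eqref{EqArith} holds. Force first with the poset of Theorem \ref{ThmLaver}. It is $\kappa$-cc and has size $\kappa$, so it preserves the cardinals $\geq\kappa$, the regularity of $\mu$ and $\lambda$, and \eqref{EqArith}. Call the resulting model $V$. In $V$ take a rich covering iteration, and let $G$ be $\Por$-generic.

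By Lemma \ref{LemCC}, $\Por$ preserves cardinals and forces that $\kappa$ is supercompact. Lemmas \ref{LemValues} and \ref{LemBasic} give all the stated values except that of $\afrak_\kappa$. Since $\afrak_\kappa\leq2^\kappa=\lambda$, it suffices to show that $V[G]$ has no mad family of size $<\lambda$.

Suppose that $\Awf$ is one. By mixing, $\Awf$ has a name that is forced by every condition to be a mad family. Let $\bar b$ be given by the Main Lemma for this name. As $|\Awf|<\lambda$ and the iteration is rich, there is $\xi<\lambda$ such that $\Awf\subseteq V[G_\xi]$ and $\Bwf_\xi=\{\bar b\}$. The sequence $\bar b^G$ is Luzin in $V[G]$, hence in $V[G_\xi]$. So $|X_\xi|=\kappa$ by Lemma \ref{LemGen}(b).

Let $a\in\Awf$. By part (a) of the Main Lemma, $|a\cap b_\gamma|<\kappa$ for all but at most one $\gamma$. By Lemma \ref{LemCover}, some set $m\cup(\kappa\smallsetminus a)$ with $m<\kappa$ covers $\bar b^G$. This set lies in $V[G_\xi]$, so $|X_\xi\cap a|<\kappa$ by Lemma \ref{LemGen}(a). Thus $X_\xi$ is almost disjoint from every member of $\Awf$, contradicting maximality.
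\end{proof}

\section{Questions}\label{SecQ}

Sections \ref{SecIt} and \ref{SecPres} and Lemma \ref{LemValues} apply to every uncountable $\kappa=\kappa^{<\kappa}$. In the proof of $\afrak_\kappa=\lambda$, the large cardinal is used only to provide the ultrafilter in the Main Lemma.

\begin{question}
Is $\bfrak_{\omega_1}=\aleph_3<\afrak_{\omega_1}$ consistent? Can $\bfrak_\kappa=\kappa^{++}<\afrak_\kappa$ be forced for some uncountable regular $\kappa$ without large cardinals?
\end{question}

Our iteration adds Cohen subsets of $\kappa$ cofinally along a length of cofinality $\lambda$, so $\dfrak_\kappa$ and $2^\kappa$ both equal $\afrak_\kappa$ in the final model.

\begin{question}
Is either of the following consistent for an uncountable regular $\kappa$?
\begin{enumerate}[(1)]
\item $\dfrak_\kappa=\kappa^{++}<\afrak_\kappa$.
\item $\bfrak_\kappa=\kappa^{++}<\afrak_\kappa<2^\kappa$.
\end{enumerate}
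\end{question}

\end{document}
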